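# A Short Proof that Combinatorial Auctions Need Interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that bidders with private subadditive valuations over $m$ items speak in $r$ simultaneous rounds, after which a referee must estimate the optimal social welfare. Assadi (EC 2017) proved that an approximation ratio of $\frac1r\cdot m^{(1-\varepsilon)/(2r+1)}$ requires $\exp(m^{\Omega(\varepsilon/r)})$ bits of communication, even for XOS bidders. His proof packs smaller markets recursively into larger ones and analyzes the joint distribution of the inputs given the first round of messages.

We give a short, self-contained proof that needs neither step. Each bidder holds a tree with random item sets on its edges, and her clauses are the intersections along root-to-leaf paths. The welfare gap follows from one union bound, and a round is eliminated by examining each bidder's message separately. The proof also gives the stronger bound of $\exp(m^{\varepsilon-o(1)})$ bits, for all $r=o(\log m)$.

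## 1 Introduction

A combinatorial auction divides a set $M$ of $m$ items among $n$ bidders. Bidder $i$ privately knows a valuation $v_i:2^M\to\mathbb R_+$, and the *social welfare* of disjoint bundles $A_1,\dots,A_n$ is $\sum_i v_i(A_i)$. A valuation may take exponentially many bits to describe. Nevertheless, for subadditive bidders, polynomial communication suffices for a 2-approximation when interaction is unrestricted [7].

Dobzinski, Nisan, and Oren [6] asked how much of this interaction is needed. In their model, all bidders broadcast at the same time in each round. With polynomial communication, they showed that one round cannot find an $m^{1/4-\varepsilon}$-approximate allocation, whereas $r$ rounds can find an $\widetilde O(r\cdot m^{1/(r+1)})$-approximate one.

Assadi [2] proved a lower bound for multiple rounds, using the multi-party round elimination of Alon, Nisan, Raz, and Weinstein [1]. His main theorem [2, Theorem 2] applies to every small constant $\varepsilon>0$ and every $1\le r= o(\log m/\log\log m)$. It states that a randomized $r$-round protocol needs $\exp(m^{\Omega(\varepsilon/r)})$ bits to estimate the optimal welfare of XOS bidders within a factor of $\frac1r\cdot m^{(1-\varepsilon)/(2r+1)}$.

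### 1.1 Our Results and Techniques

We give a simpler proof of this theorem, in a stronger form.

> **Main Result.** Fix $\varepsilon\in(0,1)$ and let $1\le r=o(\log m)$. Consider auctions with $m$ items and at most $m$ XOS bidders. Every randomized $r$-round protocol that estimates the optimal welfare within a factor of $\frac1r\cdot m^{(1-\varepsilon)/(2r+1)}$ communicates at least $\exp(m^{\varepsilon-o(1)})$ bits.

We keep the plan of [2]. Each bidder has exponentially many clauses that look alike to her. As in [6], all but one consist mostly of items from a small pool for which everybody competes. A hidden bit decides whether the remaining clause is present, and round elimination shows that the referee cannot learn this bit. Two changes remove most of the work in carrying out this plan.

**Intersecting instead of packing.** The $r$-round instance in [2] is assembled from instances with fewer bidders and items. This takes a set family with small intersections, groups of bidders holding copies of a special instance, and a random relabeling of the items. An induction then controls how the overlapping instances affect the welfare.

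We use the same bidders and items at every level, and a new level just intersects each clause with one more random set. Items behave independently, so every quantity in the welfare analysis is binomial. The set family, the groups, the relabeling, and the welfare induction are no longer needed.

**Comparing messages instead of inputs.** The argument in [2] conditions on the first-round messages and shows that the distribution of the special instance barely changes. It must then split the revealed information among the bidders. It must also prove that they can sample the rest of their inputs independently under this conditioning.

We condition on the special instance and show that each *message* barely changes in distribution. In this direction the bidders are independent by construction, so both steps disappear. Information theory enters only through one standard inequality about a single message. The induction starts at zero rounds, so no separate lower bound for simultaneous protocols is needed either.

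The improved bound comes from treating the allowed overlap between clauses, called $\ell$ below, as a free parameter.

### 1.2 Other Related Work

The closest simplification we know of is the framework of Assadi and Khanna [3], which abstracts and streamlines [1, 2] and is applied to maximum coverage. It still builds instances from lower-dimensional ones, with groups of players and with packing and labeling functions that each application must supply.

Round elimination originates with Miltersen, Nisan, Safra, and Wigderson [10]. Sampling the first message in advance and then completing the input to match it is the usual two-party method (see Sen and Venkatesh [12]), and it also underlies [1, 2]. Proposition 2.2 is the classical case of the average encoding theorem of Klauck, Nayak, Ta-Shma, and Zuckerman [8].

For unit-demand bidders, Braverman and Oshman [4] improved the round lower bound of [1]. Mehra, Mukhopadhyay, and Shah [9] give a simpler argument in the weaker demand-query model. Their instance, like ours, treats items independently and has one small congested set per round. Qiu [11] parameterizes the one-round construction of [2] to study dominant-strategy mechanisms. His bounds, like Theorem 1, depend on the ratio of $m$ to the logarithm of the communication.

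## 2 Preliminaries

**Notation.** We write $[p]=\{1,\dots,p\}$. A *$\beta$-random subset* of $U$ contains each element of $U$ independently with probability $\beta$. When $U$ is not mentioned, it is the item set $M$. The intersection of a $\beta$-random set and an independent $\gamma$-random set is $\beta\gamma$-random.

**Concentration bounds.** We need one form of the Chernoff bound.

**Proposition 2.1.** *If $B$ is binomial with mean at most $\lambda$, then $\Pr(B\ge 2\lambda)\le e^{-\lambda/3}$.*

*Proof.* We have $\mathbb E[2^B]\le e^\lambda$, so Markov's inequality gives the bound $(e/4)^\lambda\le e^{-\lambda/3}$. ∎

### 2.1 Combinatorial Auctions

A valuation is *XOS* if it is the pointwise maximum of nonnegative additive functions, called its *clauses*. XOS valuations are monotone and subadditive. We write $\mathsf{sw}$ for the maximum of $\sum_i v_i(A_i)$ over disjoint bundles $A_1,\dots,A_n\subseteq M$.

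### 2.2 Communication Model

The model is that of [2]. In each round, the bidders simultaneously write messages on a blackboard. A message may depend on its sender's input, on the earlier rounds, and on public and private coins. After the last round, a referee who sees only the blackboard and the public coins gives the output.

A protocol has *$c$-bit messages* if no message is longer than $c$ bits. This holds in particular if its total communication is at most $c$. We take the message and output functions to be defined on all inputs and blackboards, extending them arbitrarily within this length limit.

For $\alpha\ge1$, an *$\alpha$-approximation protocol* outputs a number in $[\mathsf{sw}/\alpha,\ \mathsf{sw}]$ with probability at least $2/3$. We use this guarantee only on average over our hard distribution.

### 2.3 Tools from Information Theory

Let $\mathbb H$ and $\mathbb I$ denote entropy and mutual information [5], and let $\|\cdot\|$ denote total variation distance. Applying the same randomized procedure to two distributions cannot increase their distance. The distance between two product distributions is at most the sum of the distances between their factors. Pinsker's inequality states that $\|P-Q\|^2\le\frac12\mathbb D(P\,\|\,Q)$, where $\mathbb D$ is the KL divergence.

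**Proposition 2.2.** *Let $X=(X_1,\dots,X_p)$ have independent coordinates, and let $W=f(X)$ be a string of at most $c$ bits, where $c\ge1$. Then*
$$\frac1p\sum_{j=1}^p\ \mathbb E_{X_j}\big\|\mathrm{dist}(W\mid X_j)-\mathrm{dist}(W)\big\|\le\sqrt{c/p}.$$

*Proof.* By independence and the subadditivity of entropy,
$$\sum_j\mathbb I(X_j;W)=\mathbb H(X)-\sum_j\mathbb H(X_j\mid W)\le \mathbb I(X;W)\le\mathbb H(W)\le c+1\le 2c.$$
Each $\mathbb I(X_j;W)$ is the expected divergence of $\mathrm{dist}(W\mid X_j)$ from $\mathrm{dist}(W)$. By the inequalities of Jensen and Pinsker, the square of the average distance is therefore at most $\frac1{2p}\sum_j\mathbb I(X_j;W)\le c/p$. ∎

## 3 Warm Up: Hiding One Set in a List

We first build one level of the construction. We want a list of $p$ sets in which all but one lie mostly inside a small *pool* $C$, while the list alone says nothing about which set is the exception. To achieve this, we merge the exceptional set with the pool and draw the other sets from its conditional distribution given the union.

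Fix a real $k>1$ and an integer $p\ge2$, and let
$$q:=1-\Big(1-\frac1k\Big)\Big(1-\frac1{k^2}\Big)\ge\frac1k,\qquad \rho:=\frac1{k^2q}\le\frac1k .$$
We define two kinds of random lists $(S_1,\dots,S_p)$.

- **A plain list.** Draw a $q$-random set $V$. Let $S_1,\dots,S_p$ be independent $\rho$-random subsets of $V$.
- **A list planted at $(C,j)$**, for $C\subseteq M$ and $j\in[p]$. Draw a $k^{-2}$-random set $S_j$, the *planted set*. Let the other sets be independent $\rho$-random subsets of $V:=C\cup S_j$.

Since $q\rho=k^{-2}$, each set in a plain list is $k^{-2}$-random.

**Lemma 3.1.** *Fix $j\in[p]$. Draw a $(1/k)$-random set $C$ and then a list planted at $(C,j)$.*

1. *The marginal distribution of the list is that of a plain list.*
2. *For each $j'\ne j$, the set $S_{j'}\setminus C$ is $\beta$-random for some $\beta\le k^{-3}$.*

*Proof.* Items are treated independently, so it suffices to consider one item. It lies in $V$ with probability $q$. Given that it does, it lies in $S_j$ with probability $k^{-2}/q=\rho$. Hence $V$ is $q$-random and, given $V$, all $p$ sets are independent $\rho$-random subsets of $V$. This proves the first part.

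An item lies in $S_{j'}\setminus C$ exactly when it avoids $C$, lies in $S_j$, and is selected for $S_{j'}$. This has probability $(1-1/k)\cdot k^{-2}\cdot\rho\le k^{-3}$. ∎

For one round, we would give all bidders lists planted with a common pool, and let a hidden bit switch the planted sets on or off. For $r$ rounds, we arrange such lists in a tree of depth $r$.

## 4 Main Result: A Lower Bound for $r$-Round Protocols

We prove the following explicit tradeoff and derive the Main Result from it at the end of the section.

**Theorem 1.** *Let $m\ge2$ and $r,c\ge1$ be integers. Suppose a randomized $r$-round protocol with $c$-bit messages is an $\alpha$-approximation for auctions with $m$ items and at most $m$ XOS bidders. Then*
$$\alpha>\frac1{16r}\left(\frac{m}{6r\ln(cm^2)}\right)^{1/(2r+1)}.$$

Throughout the section, set
$$p:=cm^2,\qquad \ell:=6r\ln p,\qquad k:=(m/\ell)^{1/(2r+1)},\qquad n:=\lceil 2k^{2r}\rceil .$$
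The theorem asserts that $\alpha>k/(16r)$. Since $\alpha\ge1$, we may assume $k\ge16r$. As $\ell\ge6\ln4>8$, this gives
$$2\le n\le 3k^{2r}=\frac{3m}{k\ell}<\frac m{40r}.\tag{1}$$

### 4.1 A Hard Input Distribution

Each bidder receives a labeled complete $p$-ary tree. Every internal node carries a list of $p$ subsets of $M$, and we regard the $j$-th set as written on the edge to the $j$-th child. Every leaf carries a bit. In a *plain tree*, the lists are plain, the bits are uniform, and all lists and bits are independent.

The hard distribution correlates the bidders' trees along a single path. We define it for every depth $0\le t\le r$, always with the same $n$ bidders and $m$ items.

> **Distribution $\mathcal D_t$.**
>
> 1. Independently draw a uniform bit $\theta$, a uniform *special leaf* $u^\star=(j_1,\dots,j_t)\in[p]^t$, and $(1/k)$-random pools $C_1,\dots,C_t$.
> 2. Given these, label all nodes of all $n$ trees independently, as follows.
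>    - For $s\in[t]$, the node $(j_1,\dots,j_{s-1})$ gets a list planted at $(C_s,j_s)$.
>    - The leaf $u^\star$ gets the bit $\theta$.
>    - Every other internal node gets a plain list, and every other leaf gets a uniform bit.

Let $b_{i,u}$ be the bit at leaf $u$ in the tree of bidder $i$. Let $T_{i,u}$ be the intersection of the sets on the path from the root to $u$. Her valuation is the XOS function
$$v_i(A):=\max_{u}\ b_{i,u}\cdot|A\cap T_{i,u}|.$$

Within one tree, each of the independent variables $C_1,\dots,C_t,\theta$ is used at only one node. Lemma 3.1(1) therefore gives the following.

**Observation 4.1.** *Conditioned on any value of $u^\star$, the tree of any single bidder is distributed as a plain tree.*

We next show that $\theta$ controls the welfare.

**Lemma 4.2.** *With probability at least $39/40$ over $\mathcal D_r$, the following holds: if $\theta=1$ then $\mathsf{sw}>m/2$, and if $\theta=0$ then $\mathsf{sw}\le 8rm/k$.*

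*Proof.* Condition on $u^\star$ and let $C:=C_1\cup\dots\cup C_r$. We consider three kinds of binomial variables.

(a) *The number of items outside $\bigcup_iT_{i,u^\star}$.* The $nr$ planted sets are independent and $k^{-2}$-random. So the mean is $m(1-k^{-2r})^n\le m/e^2\le m/4$.

(b) *The size of $C$.* Its mean is at most $rm/k$.

(c) *The size of $T_{i,u}\setminus C_s$, for a bidder $i$ and a leaf $u\ne u^\star$, where $s$ is the first coordinate in which $u$ and $u^\star$ differ.* The $s$-th edge on the path to $u$ carries a non-planted set $S$ from a list planted at $(C_s,j_s)$. By Lemma 3.1(2), $S\setminus C_s$ is $\beta$-random with $\beta\le k^{-3}$. The other $r-1$ sets on the path come from other nodes of her tree. They are therefore $k^{-2}$-random, and independent of each other and of $(S,C_s)$. So the mean is at most $m\cdot k^{-3}\cdot k^{-2(r-1)}=\ell$.

Each of the bounds $m/4$, $rm/k$, and $\ell$ is at least $\ell$. By Proposition 2.1, each variable reaches twice its bound with probability at most $e^{-\ell/3}=p^{-2r}$. There are $2+n(p^r-1)\le np^r$ variables. Hence all of them stay below twice their bounds, except with probability at most $n/p^r\le n/m<1/40$. Assume that they do.

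If $\theta=1$, give each item of $\bigcup_iT_{i,u^\star}$ to a bidder $i$ whose set $T_{i,u^\star}$ contains it. By (a), the welfare exceeds $m/2$.

If $\theta=0$, only leaves $u\ne u^\star$ contribute to the valuations. So (c) gives $v_i(A)\le|A\cap C|+2\ell$ for every $i$ and $A$. Summing over disjoint bundles and using (b) and (1), we get
$$\mathsf{sw}\le|C|+2\ell n\le\frac{2rm}k+\frac{6m}k\le\frac{8rm}k.\qquad∎$$

### 4.2 The Lower Bound for Distribution $\mathcal D_r$

Consider $t$-round protocols with $c$-bit messages in which each bidder sees her whole tree. Let $\mathrm{suc}(t)$ be the largest probability with which such a protocol outputs $\theta$ on $\mathcal D_t$. By averaging over the coins, this value is the same for deterministic and randomized protocols. With no rounds the referee learns nothing, so $\mathrm{suc}(0)=1/2$.

**Lemma 4.3.** *For $1\le t\le r$, we have $\mathrm{suc}(t)\le\mathrm{suc}(t-1)+n\sqrt{c/p}$.*

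*Proof.* Write the tree of bidder $i$ as $(Y_i,X_i)$, where $Y_i$ is the list at the root and $X_i=(X_{i,1},\dots,X_{i,p})$ are the subtrees below it. Let $J:=j_1$ and $Z_i:=X_{i,J}$. Write $Y=(Y_1,\dots,Y_n)$ and $Z=(Z_1,\dots,Z_n)$, and let $\mu$ be the distribution of a plain tree of depth $t-1$. The definition of $\mathcal D_t$ gives two facts directly.

(i) The pair $(\theta,Z)$ is distributed as in $\mathcal D_{t-1}$ and is independent of $(J,Y)$.

(ii) Given $(\theta,Z,J,Y)$, the subtrees $X_{i,j}$ with $j\ne J$ are independent samples from $\mu$. That is, the $X_i$ are independent, and $X_i$ has distribution $\mu^p$ conditioned on $X_{i,J}=Z_i$.

Let $\pi$ be a deterministic protocol attaining $\mathrm{suc}(t)$, and let $f_i(Y_i,X_i)$ be the first message of bidder $i$. For a fixed list $y$ and a fresh sample $X\sim\mu^p$, define
$$Q_i(y):=\mathrm{dist}\big(f_i(y,X)\big),\qquad P_i(y,j,z):=\mathrm{dist}\big(f_i(y,X)\mid X_j=z\big).$$
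The following protocol replaces the first round of $\pi$ by public coins.

> **Protocol $\pi'$**, on trees $Z_1,\dots,Z_n$ drawn from $\mathcal D_{t-1}$.
>
> 1. With public coins, draw $(J,Y)$ as in $\mathcal D_t$. Then draw $W_i\sim Q_i(Y_i)$ independently for each $i$.
> 2. With private coins, bidder $i$ draws $X_i\sim\mu^p$ conditioned on $X_{i,J}=Z_i$ and $f_i(Y_i,X_i)=W_i$. If this event has probability zero, she takes a fixed default $X_i$.
> 3. Run rounds $2,\dots,t$ of $\pi$ on the trees $(Y_i,X_i)$, treating $(W_1,\dots,W_n)$ as the first round. Return the output of $\pi$.

This protocol has $t-1$ rounds and $c$-bit messages, so it outputs $\theta$ with probability at most $\mathrm{suc}(t-1)$.

Compare it with an *ideal experiment*, which differs only in that Step 1 draws $W_i\sim P_i(Y_i,J,Z_i)$. In that experiment, each $X_i$ is sampled from the distribution in (ii) in two stages: first the value of $f_i(Y_i,X_i)$, and then $X_i$ given that value. By (i) and (ii), the ideal experiment is exactly a run of $\pi$ on $\mathcal D_t$. It therefore outputs $\theta$ with probability $\mathrm{suc}(t)$.

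Given $(\theta,Z,J,Y)$, both experiments draw $(W_1,\dots,W_n)$ from a product distribution and then apply the same procedure. Hence
$$\mathrm{suc}(t)-\mathrm{suc}(t-1)\le\sum_{i=1}^n\mathbb E\,\big\|P_i(Y_i,J,Z_i)-Q_i(Y_i)\big\|.$$

Fix $i$. By Observation 4.1, the variables $Y_i$, $J$, and $Z_i$ are independent, with $J$ uniform and $Z_i\sim\mu$. So for each value $y$ of $Y_i$, Proposition 2.2 applied to $f_i(y,\cdot)$ bounds the expectation over $(J,Z_i)$ by $\sqrt{c/p}$. Summing over $i$ proves the lemma. ∎

*Proof of Theorem 1.* Suppose that $\alpha\le k/(16r)$. Run the protocol on the valuations defined by $\mathcal D_r$, which has $n\le m$ bidders by (1). Guess $\theta=1$ exactly when the estimate exceeds $8rm/k$.

Since $m/(2\alpha)\ge 8rm/k$, the guess is right whenever the estimate lies in $[\mathsf{sw}/\alpha,\mathsf{sw}]$ and the conclusion of Lemma 4.2 holds. By Lemma 4.3 and (1),
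$$\frac23-\frac1{40}\ \le\ \mathrm{suc}(r)\ \le\ \frac12+rn\sqrt{c/p}\ =\ \frac12+\frac{rn}m\ <\ \frac12+\frac1{40},$$
a contradiction. ∎

*Proof of the Main Result.* Let $c\ge1$ bound the communication of the protocol. Substituting $\alpha=\frac1r\cdot m^{(1-\varepsilon)/(2r+1)}$ in Theorem 1 and solving for $c$ gives
$$c>\frac1{m^2}\exp\left(\frac{m^\varepsilon}{6r\cdot16^{2r+1}}\right).$$
For $r=o(\log m)$ we have $6r\cdot16^{2r+1}=m^{o(1)}$, so $c\ge\exp(m^{\varepsilon-o(1)})$. ∎

In particular, $c\ge\exp(m^{\Omega(\varepsilon/r)})$ throughout the range $r=o(\log m/\log\log m)$, which is [2, Theorem 2].

## 5 Conclusion

Assadi's round-approximation tradeoff follows from a list that hides one set, a union bound over the leaves of a tree, and an inequality about a single message.

For polynomial communication and every $r\ge1$, Theorem 1 gives
$$\alpha=\Omega\left(\frac1r\Big(\frac m{\log m}\Big)^{1/(2r+1)}\right),$$
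because $(6r)^{1/(2r+1)}\le2$. Thus the factor $m^{\varepsilon}$ lost in the formal theorem of [2], and suppressed in its abstract, shrinks to $\log m$. It follows, as in [2], that a polylogarithmic approximation takes $\Omega(\log m/\log\log m)$ rounds. The same round bound holds for finding an allocation, since the bidders can announce the values of their bundles in one more round.

Our argument does not narrow the gap between the exponent $1/(2r+1)$ and the exponent $1/(r+1)$ of the allocation protocol in [6].
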